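# Growth and gaps of Ext for modules of finite reducing Gorenstein dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araya and Celikbas proved that if a module $M$ over a local ring $R$ has finite reducing Gorenstein dimension but infinite Gorenstein dimension, then $\operatorname{Ext}^i_R(M,R)\neq0$ for infinitely many $i$. We strengthen this in two ways. First, above a threshold determined by the last term of a reducing sequence, these Ext modules grow at exactly the exponential rate of the Betti numbers of $M$. Second, under a strictly weaker hypothesis on $M$, the gaps between nonzero Ext modules have an explicit bound, which is optimal. As an application, a local ring whose modules all have finite reducing projective dimension is a complete intersection. This answers a question of Araya and Celikbas.

## 1. Introduction

All modules are finitely generated. Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring and $\Lambda$ is a left and right noetherian ring. We write $(-)^*$ for the dual with respect to the ring. Syzygies over $R$ are minimal.

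A *reducing sequence* of a module $M=K_0$ is a family of exact sequences

$$0\to K_{j-1}^{\,a_j}\to K_j\to(\Omega^{n_j}K_{j-1})^{b_j}\to0\qquad(1\le j\le r)\tag{1}$$

with $a_j,b_j\ge1$, $n_j\ge0$ and $\operatorname{Gdim}K_r<\infty$. Its *degree* is $n_1+\dots+n_r$. If such a family exists, $M$ has *finite reducing Gorenstein dimension*. The *reducing projective dimension* $\operatorname{red\text{-}pd}M$ is the infimum of the $r$ for which one can arrange $\operatorname{pd}K_r<\infty$. We follow [AT] in allowing $n_j=0$. The original definition in [AC] requires $n_j>0$, so our theorems apply to it as well.

For a sequence $u=(u_i)$ of nonnegative numbers, put $\operatorname{curv}u=\limsup u_i^{1/i}$. Let $\operatorname{cx}u$ be the infimum of the integers $c\ge0$ with $u_i=O(i^{c-1})$. The *curvature* and *complexity* of an $R$-module are those of its Betti sequence. The curvature of a module is always finite [Av, §4.2].

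### Previous results

The main theorem of Araya and Celikbas [AC, Theorem 1.3] says that an $R$-module $M$ of finite reducing Gorenstein dimension satisfies

$$\operatorname{Gdim}M=\sup\{i:\operatorname{Ext}^i_R(M,R)\ne0\}.\tag{2}$$

The strongest related results that I know are the following.

* Araya and Takahashi [AT, Corollary 1.2] proved (2) over every $\Lambda$. Araya, Hiramatsu and Takahashi [AHT, Theorem 1.2] showed that the property "$\operatorname{Ext}^{>0}_R(-,R)=0$ implies totally reflexive" passes from $K_r$ to $K_0$ along exact sequences as in (1). Both results require infinitely many Ext modules to vanish.
* Bergh [B, §3] obtained finite vanishing tests for the smaller class of modules of reducible complexity.
* The inequality $\operatorname{cx}M\le r$ is known when $\operatorname{pd}K_r<\infty$ and either all $a_j=b_j=1$ [AT, Theorem 1.3] or $\operatorname{cx}M$ is assumed finite [CDKM1].
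* Araya and Celikbas asked whether $R$ is a complete intersection if every module has finite reducing projective dimension [AC, Question 2.2]. Celikbas, Dey, Kobayashi and Matsui proved that such a ring is Gorenstein, and that it is a complete intersection if all these dimensions are at most $2$ [CDKM1, Theorems 1.3 and 1.4].

### New results

Let $\mathrm{Kos}$ be the Koszul complex on minimal generators $x_1,\dots,x_d$ of $\mathfrak m$. We measure the size of $\operatorname{Ext}_R(M,R)$ by the finite numbers

$$\varepsilon_i(M)=\ell\big(\operatorname{Ext}^i_R(M,\mathrm{Kos})\big),$$

where $\ell$ denotes length. Filtering $\mathrm{Kos}$ by its terms gives

$$\varepsilon_i(M)\le\sum_{l=0}^d\binom dl\,\ell\big(\operatorname{Ext}^{i+l}_R(M,R)\big).\tag{3}$$

Thus lower bounds for $\varepsilon(M)$ give lower bounds for the Ext modules themselves.

**Theorem A.** *Let $M$ be an $R$-module with a reducing sequence (1). Choose a totally reflexive syzygy $L$ of $K_r$ and put*

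$$\kappa=\max\{1,\operatorname{curv}L,\operatorname{curv}L^*\},$$

*so that $\kappa=1$ if $\operatorname{pd}K_r<\infty$.*

1. *One has $\max\{\kappa,\operatorname{curv}M\}=\max\{\kappa,\operatorname{curv}\varepsilon(M)\}$.*
2. *Suppose $\lambda=\operatorname{curv}M>\kappa$. Then $\lambda^{n_j+1}=a_j/b_j$ for some $j$, and there are $c>0$ and $w\ge0$ such that*
$$\varepsilon_i(M)+\dots+\varepsilon_{i+w}(M)\ge c\lambda^i\quad\text{for all }i\gg0.$$
3. *If $\kappa=1$ and $\operatorname{curv}\varepsilon(M)\le1$, then $\operatorname{cx}M\le\operatorname{cx}K_r+\#\{j:a_j=b_j\}$.*

In particular, if $\operatorname{Ext}^i_R(M,R)=0$ for $i\gg0$, then besides the conclusion $\operatorname{Gdim}M<\infty$ of [AC] one gets

$$\operatorname{curv}M\le\kappa\qquad\text{and}\qquad\operatorname{cx}M\le\operatorname{red\text{-}pd}M.$$

The case $r=0$ shows that the threshold $\kappa$ cannot be omitted.

**Corollary B.**

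1. *Suppose $\operatorname{red\text{-}pd}k=r<\infty$. Then either $R$ is a complete intersection of codimension at most $r$, or $\lambda=\operatorname{curv}k>1$ and the Bass numbers of $R$ satisfy $\mu^i+\dots+\mu^{i+w}\ge c\lambda^i$ for some $c>0$, some $w$, and all $i\gg0$.*
2. *If $R$ is Gorenstein and $\operatorname{red\text{-}pd}k=r<\infty$, then $R$ is a complete intersection of codimension at most $r$.*
3. *If every $R$-module has finite reducing projective dimension, then $R$ is a complete intersection.*

Part 3 answers [AC, Question 2.2]; its converse is due to Bergh [B, Proposition 2.2]. Part 2 was known for $r\le2$ [CDKM1]. It also gives a negative answer to [CDKM2, Question 1.1], which asks whether $\operatorname{red\text{-}pd}k$ is always finite.

The second improvement weakens both the hypothesis on $M$ and the vanishing hypothesis. Let $\mathcal E_n(M)$ be the smallest class of $\Lambda$-modules that contains $\Lambda,M,\Omega M,\dots,\Omega^nM$ and is closed under extensions and direct summands. Say that $M$ has *G-width at most $n$* if there are exact sequences

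$$0\to M\to G\to X\to0,\qquad0\to Y\to G'\to\Omega^nM\to0\tag{4}$$

with $X,Y\in\mathcal E_n(M)$ and with $G,G'$ of finite Gorenstein dimension.

**Theorem C.** *Let $M$ be a nonzero $\Lambda$-module.*

1. *If $M$ has a reducing sequence of degree $n$, then it has G-width at most $n$, with $G=K_r$ and $G'=K_r\oplus P$ for a projective module $P$. There are modules of G-width at most $1$ that have no reducing sequence.*
2. *Suppose that $M$ has G-width at most $n$ and that, for some $s\ge\max\{1,\operatorname{Gdim}G'\}$,*
$$\operatorname{Ext}^i_\Lambda(M,\Lambda)=0\quad\text{for }s\le i\le s+n.$$
*Then $\operatorname{Gdim}M=\sup\{i:\operatorname{Ext}^i_\Lambda(M,\Lambda)\ne0\}<s$. For $\Lambda=R$, any $s\ge\max\{1,\operatorname{depth}R-\operatorname{depth}M\}$ is allowed.*

**Theorem D.** *For each $n\ge0$ there are a one-dimensional Cohen–Macaulay local ring $R$ and a maximal Cohen–Macaulay module $M$ with an exact sequence $0\to M\to R^2\to\Omega^nM\to0$ such that, for $i\ge1$,*

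$$\operatorname{Ext}^i_R(M,R)\cong\begin{cases}k&\text{if }n+1\text{ divides }i,\\0&\text{otherwise.}\end{cases}$$

So the number $n+1$ of vanishing modules in Theorem C is optimal for every $n$, even for periodic modules. No bound depending only on $r$ and $\dim R$ is possible.

The main new ingredient is the counting argument in Lemma 2.3. It shows that a step with $a_j\ne b_j$ cannot reduce growth when self-extensions grow slowly.

## 2. Proof of Theorem A

For nonnegative sequences, write $u\preceq v$ if there are $C,w$ with $u_i\le C\sum_{|l|\le w}v_{i+l}$ for $i\gg0$. This relation is transitive. It implies $\operatorname{curv}u\le\operatorname{curv}v$ and $\operatorname{cx}u\le\operatorname{cx}v$.

**Lemma 2.1.** *Let $u,v$ be sequences of nonnegative integers with $u_{i+p}\le qu_i+v_i$ for $i\gg0$, where $p\ge1$ and $q>0$. Then $\operatorname{curv}u\le\max\{q^{1/p},\operatorname{curv}v\}$. If $q=1$, then $\operatorname{cx}u\le\operatorname{cx}v+1$.*

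*Proof.* Fix a large $i$ in each residue class modulo $p$. Iteration gives

$$u_{i+mp}\le q^mu_i+\sum_{l=0}^{m-1}q^{m-1-l}v_{i+lp}.$$

For $\rho>\max\{q^{1/p},\operatorname{curv}v\}$, the right side is $O(m\rho^{mp})$. If $q=1$ and $\operatorname{cx}v=c<\infty$, it is $O(m^c)$. For $c=0$ this uses that the integer sequence $v$ is eventually zero. ∎

Let $\mathsf D$ be the bounded derived category of finitely generated $R$-modules, with shift $\Sigma$. We write $\operatorname{thick}(-)$ for closure under shifts, cones and direct summands. For $X,Y\in\mathsf D$ put

$$\overline X=X\otimes_R\mathrm{Kos},\qquad\beta_i(X)=\ell\operatorname{Hom}_{\mathsf D}(X,\Sigma^ik),\qquad h_i(X,Y)=\ell\operatorname{Hom}_{\mathsf D}(X,\Sigma^i\overline Y).$$

Elements of $\mathfrak m$ act null-homotopically on $\mathrm{Kos}$. Hence $h_i(X,Y)$ is finite and $\overline Y$ has homology of finite length. Also $\overline X\in\operatorname{thick}(X)$ and $\varepsilon(M)=h(M,R)$. We put $\operatorname{curv}X=\operatorname{curv}\beta(X)$.

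**Lemma 2.2.**

(a) *If $X'\in\operatorname{thick}(X,R)$ and $Y'\in\operatorname{thick}(Y)$, then $\beta(X')\preceq\beta(X)$ and $h(X',Y')\preceq h(X,Y)$.*

(b) *$h(X,Y)\preceq\beta(X)$.*

(c) *$\beta_i(X)\le\beta_i(\overline X)$ and $h_i(X,Y)\le h_i(X,\overline Y)$.*

(d) *If $M$ is a module and $L$ is totally reflexive, then $\operatorname{curv}h(M,L)\le\max\{\operatorname{curv}L^*,\operatorname{curv}\varepsilon(M)\}$.*

*Proof.* (a) The functions $\beta_i$ and $h_i$ are additive on direct sums and subadditive on exact triangles, in each variable. Shifts translate the index. Finally, $\beta_i(R)=h_i(R,Y)=0$ for $i\gg0$.

(b) This follows in the same way, because $\overline Y\in\operatorname{thick}(k)$.

(c) The complex $k\otimes\mathrm{Kos}$ has zero differential, so it has $k$ as a direct summand. This gives the first inequality. The complex $\mathrm{Kos}\otimes\mathrm{Kos}$ is isomorphic to the Koszul complex on $x_1,\dots,x_d,0,\dots,0$, so it has $\mathrm{Kos}$ as a direct summand. This gives the second.

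(d) Since $L\simeq\mathbf R\!\operatorname{Hom}(L^*,R)$ and $\mathrm{Kos}$ is perfect,

$$\mathbf R\!\operatorname{Hom}(M,\overline L)\simeq\mathbf R\!\operatorname{Hom}\big(L^*,\mathbf R\!\operatorname{Hom}(M,\mathrm{Kos})\big).$$

Filtering a minimal free resolution of $L^*$ by its terms gives

$$h_i(M,L)\le\sum_{j\ge0}\beta_j(L^*)\,\varepsilon_{i-j}(M).$$

The sum is finite, because $\varepsilon_l(M)=0$ for $l<-d$. The claim follows since a product of two power series converges on any open disc on which both factors converge. ∎

**Lemma 2.3.** *Let $Z\in\mathsf D$ have homology of finite length, and put $f_i=\ell\operatorname{Hom}_{\mathsf D}(Z,\Sigma^iZ)$. Let $\theta:Z^b\to\Sigma^pZ^a$ be a morphism, where $a,b,p\ge1$ and $a\ne b$. If*

$$(\operatorname{curv}f)^p<\max\{a/b,\,b/a\},$$

*then $Z\in\operatorname{thick}(\operatorname{cone}\theta)$.*

*Proof.* For $m\ge1$ let $\theta_m$ be the composite

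$$Z^{b^m}\to\Sigma^pZ^{ab^{m-1}}\to\Sigma^{2p}Z^{a^2b^{m-2}}\to\cdots\to\Sigma^{mp}Z^{a^m},$$

in which each arrow is a direct sum of copies of a shift of $\theta$. By the octahedral axiom, $\operatorname{cone}\theta_m\in\operatorname{thick}(\operatorname{cone}\theta)$.

View $\theta_m$ as a matrix with $a^m$ rows and $b^m$ columns. Its entries lie in the $R$-module $H=\operatorname{Hom}_{\mathsf D}(Z,\Sigma^{mp}Z)$.

Suppose $a>b$. By hypothesis we can choose $m$ with $b^mf_{mp}<a^m$. The rows are then $a^m$ elements of the module $H^{b^m}$, whose length is less than $a^m$. So some row lies in the $R$-submodule generated by the preceding rows.

Elementary row operations over $R$ are automorphisms of the target of $\theta_m$. After applying them, we may assume that one row is zero. Then $\Sigma^{mp}Z$ is a direct summand of $\operatorname{cone}\theta_m$.

If $a<b$, choose $m$ with $a^mf_{mp}<b^m$. The same argument produces a zero column, and then $\Sigma Z$ is a direct summand of $\operatorname{cone}\theta_m$. ∎

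### The triangle attached to a step

Fix $j$ in (1), and write $X=K_{j-1}$, $a=a_j$, $b=b_j$ and $p=n_j+1$. The exact sequence gives a morphism $\delta:(\Omega^{p-1}X)^b\to\Sigma X^a$ with cone $\Sigma K_j$. Truncating a free resolution gives a morphism $\pi:X\to\Sigma^{p-1}\Omega^{p-1}X$ with perfect cone. Put $\eta=\Sigma^{p-1}\delta\circ\pi^{\oplus b}$. By the octahedral axiom there is an exact triangle

$$X^b\xrightarrow{\ \eta\ }\Sigma^pX^a\to Y\to\Sigma X^b\qquad\text{with }Y\in\operatorname{thick}(K_j,R).\tag{5}$$

Its long exact sequences give

$$b\,\beta_{i+p}(X)\le a\,\beta_i(X)+\beta_{i+p+1}(Y),\tag{6}$$

$$a\,h_{i+p}(M,X)\le b\,h_i(M,X)+h_i(M,Y).\tag{7}$$

The roles of $a$ and $b$ are opposite in these two inequalities. Note also that $K_j\in\operatorname{thick}(K_{j-1},R)$, so every $K_j$ lies in $\operatorname{thick}(M,R)$.

**Proposition 2.4.** *Given (1), let $\lambda\ge1$ be a real number such that $\beta(K_r)$, $h(M,K_r)$ and $h(M,R)$ all have curvature at most $\lambda$. Then $\operatorname{curv}M\le\lambda$. If $\lambda=1$, then $\operatorname{cx}M\le\operatorname{cx}K_r+\#\{j:a_j=b_j\}$.*

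*Proof.* Consider the thick subcategories

$$\mathcal A=\{Z\in\mathsf D:\operatorname{curv}Z\le\lambda\},\qquad\mathcal B=\{Z\in\mathsf D:\operatorname{curv}h(M,Z)\le\lambda\}.$$

Both contain $R$ and $K_r$. We show by descending induction that every $K_j$ lies in $\mathcal A\cap\mathcal B$.

Assume this for $K_j$, and use the notation of (5). Then $Y\in\mathcal A\cap\mathcal B$. Lemma 2.1, applied to (6) and (7), shows that

$$a/b\le\lambda^p\ \Longrightarrow\ X\in\mathcal A,\qquad\quad b/a\le\lambda^p\ \Longrightarrow\ X\in\mathcal B.$$

If both inequalities hold, the step is complete.

Otherwise $\lambda^p<\max\{a/b,b/a\}$. Since $\lambda\ge1$, one of the two inequalities still holds, so $X\in\mathcal A$ or $X\in\mathcal B$. By Lemma 2.2(a),(b),

$$h(\overline X,X)\preceq\beta(X)\qquad\text{and}\qquad h(\overline X,X)\preceq h(M,X).$$

In either case, the sequence $h_i(\overline X,X)=\ell\operatorname{Hom}_{\mathsf D}(\overline X,\Sigma^i\overline X)$ has curvature at most $\lambda$. Lemma 2.3, applied to $\eta\otimes\mathrm{Kos}$, yields

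$$\overline X\in\operatorname{thick}(\overline Y)\subseteq\operatorname{thick}(K_j,R)\subseteq\mathcal A\cap\mathcal B.\tag{8}$$

By Lemma 2.2(c), $X\in\mathcal A\cap\mathcal B$. This completes the induction and proves $\operatorname{curv}M\le\lambda$.

Now let $\lambda=1$. At a step with $a\ne b$ we are in the second case, so (8) holds. Then Lemma 2.2(a),(c) gives $\operatorname{cx}K_{j-1}\le\operatorname{cx}K_j$. At a step with $a=b$, inequality (6), Lemma 2.1 and $\beta(Y)\preceq\beta(K_j)$ give $\operatorname{cx}K_{j-1}\le\operatorname{cx}K_j+1$. ∎

### Completion of the proof

*Parts 1 and 3.* Lemma 2.2(b) gives $\operatorname{curv}\varepsilon(M)\le\operatorname{curv}M$. For the other direction, put $\lambda=\max\{\kappa,\operatorname{curv}\varepsilon(M)\}$. Since $K_r\in\operatorname{thick}(L\oplus R)$, Lemma 2.2(a),(d) shows that $\beta(K_r)$ and $h(M,K_r)$ have curvature at most $\lambda$. Both parts now follow from Proposition 2.4.

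*Part 2.* Let $\lambda=\operatorname{curv}M>\kappa$. The numbers $\operatorname{curv}K_j$ are nonincreasing in $j$, and $\operatorname{curv}K_r\le\kappa$. Choose $j$ and $\rho$ with

$$\operatorname{curv}K_j<\rho<\lambda=\operatorname{curv}K_{j-1}.$$

Use the notation of (5) and put $u=\varepsilon(X)$. The module $X=K_{j-1}$ has a reducing sequence ending in $K_r$, so part 1 gives $\operatorname{curv}u=\lambda$.

We have $h(Y,R)\preceq\beta(K_j)$. Applying $\operatorname{Hom}_{\mathsf D}(-,\Sigma^{i+p}\mathrm{Kos})$ to (5) therefore gives

$$|b\,u_{i+p}-a\,u_i|\le h_{i+p}(Y,R)+h_{i+p+1}(Y,R)=O(\rho^i).$$

Put $\sigma=(a/b)^{1/p}$. By Lemma 2.1, $\lambda\le\max\{\sigma,\rho\}$, so $\sigma>\rho$. Dividing the last display by $a\sigma^i$ gives

$$u_{i+p}\sigma^{-i-p}-u_i\sigma^{-i}=O\big((\rho/\sigma)^i\big).$$

Summing along residue classes modulo $p$, we obtain

$$u_i=c_i\sigma^i+O(\rho^i),$$

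where $c_i\ge0$ depends only on $i$ modulo $p$. Since $\operatorname{curv}u>\rho$, some $c_i$ is positive. Hence $\sigma=\lambda$ and $(\lambda^i)\preceq u$. Finally, $u\preceq\varepsilon(M)$ by Lemma 2.2(a). After a shift of the index, $(\lambda^i)\preceq\varepsilon(M)$ is the stated inequality. ∎

## 3. Proof of Corollary B

We use Gulliksen's theorem: if $\operatorname{cx}k<\infty$, then $R$ is a complete intersection, and its codimension equals $\operatorname{cx}k$ ([G]; see [Av, §8.1]).

*Part 1.* Apply Theorem A to $k$, with $\kappa=1$. If $\operatorname{curv}k>1$, then Theorem A(2) and inequality (3) give the bound on the Bass numbers $\mu^i=\ell\operatorname{Ext}^i_R(k,R)$. Otherwise Theorem A(1),(3) gives $\operatorname{cx}k\le r$, and Gulliksen's theorem applies.

*Part 2.* The Bass numbers of a Gorenstein ring are eventually zero. So the first alternative in part 1 holds.

*Part 3.* By part 2 it suffices to show that $R$ is Gorenstein. This is contained in [CDKM1, Theorem 1.3]; we include a short proof.

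Let $F$ be the minimal free resolution of $k$. Fix $i>\operatorname{depth}R$ and put $C=\operatorname{coker}(F_{i-1}^*\to F_i^*)$. Then $\operatorname{Ext}^i_R(k,R)$ is a submodule of $C$. The sequences (1) embed $C$ in a module $H$ of finite projective dimension.

The composite $F_i^*\to C\to H$ is an $i$-cycle of $F\otimes H$. It is a boundary, because $\operatorname{Tor}_i^R(k,H)=0$ by the Auslander–Buchsbaum formula. Hence it factors through $F_i^*\to F_{i+1}^*$. So the embedding $C\to H$ kills $\operatorname{Ext}^i_R(k,R)$, and this module is zero. As this holds for all $i>\operatorname{depth}R$, the ring $R$ is Gorenstein. ∎

## 4. Proof of Theorem C

We use two standard facts from [AB]. If $N\ne0$ has finite Gorenstein dimension, then $\operatorname{Gdim}N=\sup\{i:\operatorname{Ext}^i_\Lambda(N,\Lambda)\ne0\}$. Over $R$, this number equals $\operatorname{depth}R-\operatorname{depth}N$.

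### Reducing sequences bound the G-width

Write $\mathcal E_m=\mathcal E_m(M)$ and $N_j=n_1+\dots+n_j$. The horseshoe lemma and Schanuel's lemma give $\Omega^l\mathcal E_m\subseteq\mathcal E_{m+l}$. Hence $K_j\in\mathcal E_{N_j}$ by induction.

Each embedding $K_{j-1}\to K_{j-1}^{a_j}\to K_j$, through the first summand, has cokernel in $\mathcal E_{N_j}$. Their composite $M\to K_r$ gives the first sequence in (4).

For the second sequence, we construct surjections $K_j\oplus P_j\to\Omega^{N_j}M$ with $P_j$ projective and kernel in $\mathcal E_{N_j}$. For $j=0$ take the identity. Given the surjection for $j-1$, take $n_j$-th syzygies by the horseshoe lemma. After adding a projective summand to the source, we get a surjection

$$\Omega^{n_j}K_{j-1}\oplus P_j\to\Omega^{N_j}M$$

with kernel in $\mathcal E_{N_j}$. Compose it with the surjection $K_j\oplus P_j\to\Omega^{n_j}K_{j-1}\oplus P_j$ obtained from (1) by projecting onto one summand. The kernel of the latter is an extension of $(\Omega^{n_j}K_{j-1})^{b_j-1}$ by $K_{j-1}^{a_j}$. So the composite has kernel in $\mathcal E_{N_j}$, as required.

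### Finite G-width is strictly more general

Let $R=k[[x,y]]/(x^2,xy)$ and $V=R/(x)=k[[y]]$. Then $\Omega k\cong k\oplus V$ and $\Omega V\cong k$, so $\Omega^2k\cong\Omega k\oplus k$. The sequences

$$0\to k\to R\to V\to0,\qquad0\to\Omega^2k\to R^2\to\Omega k\to0$$

show that $k$ has G-width at most $1$.

We check that every totally reflexive $R$-module is free. Otherwise there is a nonzero minimal exact complex $T$ of free modules, of finite ranks $t_i$ for $i\in\mathbb Z$. The first sequence above gives $H_i(T\otimes V)\cong k^{t_{i-1}}$. So $T\otimes V$ is a minimal complex over a discrete valuation ring with torsion homology.

Let $\rho_i$ be the rank of its $i$-th differential. Then $t_i=\rho_i+\rho_{i+1}$, and $H_i(T\otimes V)$ needs exactly $\rho_{i+1}$ generators. Thus $t_i=t_{i-1}+t_{i-2}$ for all $i\in\mathbb Z$. It follows that $t_i\ge2t_{i-2}$ for all $i$. This forces $t_i=0$ for $i\ll0$ and hence for all $i$, a contradiction.

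So any reducing sequence of $k$ would have $\kappa=1$. The isomorphism $\Omega^2k\cong\Omega k\oplus k$ gives $\operatorname{curv}k=(1+\sqrt5)/2$, and no positive integer power of this number is rational. By Theorem A(2), $k$ has no reducing sequence. This proves part 1.

### The finite test

Step 1 below adapts Bergh's argument in [B, §3]. Step 2 adapts the torsionfreeness arguments of [AC], [AT] and [AHT].

*Step 1: $\operatorname{Ext}^i_\Lambda(M,\Lambda)=0$ for all $i\ge s$.* Suppose this holds for $t\le i\le t+n$, where $t\ge s$. Then $\operatorname{Ext}^t_\Lambda(-,\Lambda)$ vanishes on $\Lambda,M,\dots,\Omega^nM$, and hence on $\mathcal E_n(M)$. The second sequence in (4) gives an exact sequence

$$\operatorname{Ext}^t_\Lambda(Y,\Lambda)\to\operatorname{Ext}^{t+n+1}_\Lambda(M,\Lambda)\to\operatorname{Ext}^{t+1}_\Lambda(G',\Lambda).$$

Both ends are zero, so the claim follows by induction on $t$.

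*Step 2: $\operatorname{Gdim}M<\infty$.* Put $\tau^j(N)=\operatorname{Ext}^j_{\Lambda^{\mathrm{op}}}(\operatorname{Tr}N,\Lambda)$, where $\operatorname{Tr}$ is the Auslander transpose. Recall that $\tau^1(N)=0$ if and only if $N$ is torsionless. Let $\mathcal C_m$ consist of the modules $N$ with $\operatorname{Ext}^{>0}_\Lambda(N,\Lambda)=0$ and $\tau^j(N)=0$ for $1\le j\le m$. The intersection of all $\mathcal C_m$ is the class of totally reflexive modules.

An exact sequence $0\to A\to B\to C\to0$ with $\operatorname{Ext}^1_\Lambda(C,\Lambda)=0$ induces an exact sequence $0\to\operatorname{Tr}C\to\operatorname{Tr}B\to\operatorname{Tr}A\to0$, for suitable choices of transposes [AB, Lemma 3.9]. So for $j\ge1$ there are exact sequences

$$\tau^j(A)\to\tau^j(B)\to\tau^j(C)\to\tau^{j+1}(A)\to\tau^{j+1}(B).$$

Hence $\mathcal C_m$ is closed under extensions. Since submodules of torsionless modules are torsionless, we also obtain

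$$B\text{ totally reflexive and }C\in\mathcal C_m\ \Longrightarrow\ A\in\mathcal C_{m+1}.\tag{9}$$

In particular, $\mathcal C_m$ is closed under syzygies.

Fix $u\ge\max\{s,\operatorname{Gdim}G\}$. By Step 1, $\Omega^uM\in\mathcal C_0$. Suppose $\Omega^uM\in\mathcal C_m$. The class $\{N:\Omega^uN\in\mathcal C_m\}$ contains $\Lambda$ and $M$, and it is closed under syzygies, extensions and direct summands. It therefore contains $X$.

The horseshoe lemma gives an exact sequence $0\to\Omega^uM\to\Omega^uG\to\Omega^uX\to0$, up to projective summands. Its middle term is totally reflexive, so (9) gives $\Omega^uM\in\mathcal C_{m+1}$. By induction, $\Omega^uM$ is totally reflexive. Together with Step 1, this gives the stated formula for $\operatorname{Gdim}M$.

Finally let $\Lambda=R$. By the depth lemma, every module in $\mathcal E_n(M)$ has depth at least $\min\{\operatorname{depth}M,\operatorname{depth}R\}$. This applies to $G'$, which is an extension of $\Omega^nM$ by $Y$. Hence $\operatorname{Gdim}G'\le\max\{0,\operatorname{depth}R-\operatorname{depth}M\}$. ∎

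## 5. Proof of Theorem D

The matrices $d_i$ below are those of Jorgensen and Şega [JS]. The use of roots of unity to prescribe a period goes back to Gasharov and Peeva [GP]. We place these matrices over a trivial extension, chosen so that the complex is exact while its dual fails to be exact once in each period.

Put $p=n+1$ and let $\alpha\in\mathbb C$ be a primitive $p$-th root of unity.

**A totally acyclic complex.** Let

$$S=\mathbb C[v,x,y,z]\big/\big(v^2,\ z^2,\ x^2,\ xy,\ y^2,\ x(\alpha v+z),\ y(v+z)\big).$$

The degree-two part $S_2$ has basis $xv,yv,vz$. Every variable kills these three elements, so $\dim_{\mathbb C}S=8$. For $i\in\mathbb Z$ put

$$d_i=\begin{pmatrix}v&\alpha^ix\\y&z\end{pmatrix}.$$

The relations give $d_id_{i+1}=0$. We obtain a complex $T$ of period $p$ with $T_i=S^2$ and differentials $d_i:T_i\to T_{i-1}$.

Let $c_1,c_2$ be the columns of $d_i$. The vectors $xc_1,yc_1,vc_1,zc_1,xc_2,vc_2$ are

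$$(xv,0),\ (yv,0),\ (0,yv),\ (vz,-yv),\ (0,-\alpha xv),\ (\alpha^ixv,vz).$$

Let $c_1',c_2'$ be the columns of the transpose $d_i^{\mathsf T}$. The vectors $xc_1',yc_1',vc_1',zc_1',yc_2',vc_2'$ are

$$(xv,0),\ (yv,0),\ (0,\alpha^ixv),\ (vz,-\alpha^{i+1}xv),\ (0,-yv),\ (yv,vz).$$

Each list spans $S_2\oplus S_2$. In each case the two columns themselves are linearly independent in degree one. So $d_i$ and $d_i^{\mathsf T}$ have rank $8$ on the $16$-dimensional space $S^2$. Therefore $T$ and $\operatorname{Hom}_S(T,S)$ are exact.

**The ring.** Let $O=\mathbb C[[t]]$, $A=S\otimes_{\mathbb C}O$ and $W=O^2$. Define endomorphisms of $W$ by

$$\phi_v=I,\qquad\phi_x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\phi_y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\phi_z=\begin{pmatrix}1+t&0\\0&2\end{pmatrix}.$$

Let each variable $\xi\in\{v,x,y,z\}$ act on $N=W\oplus W$ by $\xi(w,w')=(0,\phi_\xi w)$. All products of two variables act as zero, so $N$ is an $A$-module.

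Let $R=A\ltimes N$ be the trivial extension. It is a commutative local ring that is finite and free over $O$. Hence it is Cohen–Macaulay of dimension one.

**The homology.** As an $A$-module, $R=A\oplus N$. The complexes $T\otimes_SA$ and $\operatorname{Hom}_S(T,A)$ are exact, so only $N$ contributes homology.

Each term of $T\otimes_SN$ and of $\operatorname{Hom}_S(T,N)$ is $N^2=W^2\oplus W^2$. The differentials kill the second summand and map the first summand into the second. The maps induced by $d_i$ and $d_i^{\mathsf T}$ are, respectively,

$$D_i=\begin{pmatrix}I&\alpha^i\phi_x\\\phi_y&\phi_z\end{pmatrix},\qquad D_i'=\begin{pmatrix}I&\phi_y\\\alpha^i\phi_x&\phi_z\end{pmatrix}.$$

Thus, as $O$-modules,

$$H_i(T\otimes_SR)\cong\ker D_i\oplus\operatorname{coker}D_{i+1},\qquad H^i\operatorname{Hom}_S(T,R)\cong\ker D_{i+1}'\oplus\operatorname{coker}D_i'.$$

Taking Schur complements gives

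$$\det D_i=\det(\phi_z-\alpha^i\phi_y\phi_x)=(1+t)(2-\alpha^i),$$

$$\det D_i'=\det(\phi_z-\alpha^i\phi_x\phi_y)=2(1+t-\alpha^i).$$

The first determinant is always a unit of $O$, so $T\otimes_SR$ is exact. The second is a unit if $p\nmid i$ and equals $2t$ if $p\mid i$. So every $D_i'$ is injective, and $H^i\operatorname{Hom}_S(T,R)$ has length one if $p\mid i$ and is zero otherwise.

**The module.** Let $M=\operatorname{coker}(d_1:R^2\to R^2)$. Its minimal free resolution is $T_{\ge0}\otimes_SR$, so $\Omega^{n+1}M\cong M$. This gives the exact sequence $0\to M\to R^2\to\Omega^nM\to0$, which also shows that $M$ is maximal Cohen–Macaulay. For $i\ge1$ we have $\operatorname{Ext}^i_R(M,R)\cong H^i\operatorname{Hom}_S(T,R)$, which is $k$ if $p\mid i$ and zero otherwise. ∎

## References

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[AC] T. Araya and O. Celikbas, *Reducing invariants and total reflexivity*, Illinois J. Math. 64 (2020), 169–184; arXiv:1905.04731.

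[AHT] T. Araya, N. Hiramatsu and R. Takahashi, *Homological properties and finiteness of reducing invariants*, arXiv:2604.12205.

[AT] T. Araya and R. Takahashi, *On reducing homological dimensions over noetherian rings*, Proc. Amer. Math. Soc. 150 (2022); arXiv:2010.10765.

[Av] L. L. Avramov, *Infinite free resolutions*, in: Six lectures on commutative algebra, Progr. Math. 166, Birkhäuser, 1998, 1–118.

[B] P. A. Bergh, *Modules with reducible complexity*, J. Algebra 310 (2007), 132–147.

[CDKM1] O. Celikbas, S. Dey, T. Kobayashi and H. Matsui, *Some characterizations of local rings via reducing dimensions*, arXiv:2212.05220.

[CDKM2] O. Celikbas, S. Dey, T. Kobayashi and H. Matsui, *On the reducing projective dimension of the residue field*, arXiv:2207.09241.

[G] T. H. Gulliksen, *On the deviations of a local ring*, Math. Scand. 47 (1980), 5–20.

[GP] V. N. Gasharov and I. V. Peeva, *Boundedness versus periodicity over commutative local rings*, Trans. Amer. Math. Soc. 320 (1990), 569–580.

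[JS] D. A. Jorgensen and L. M. Şega, *Independence of the total reflexivity conditions for modules*, Algebr. Represent. Theory 9 (2006), 217–226.
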